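\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title[Rectifiable Reifenberg under Almost Calibrations]{A Short Proof of Rectifiable Reifenberg under Almost Calibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Reifenberg flat set may have infinite $k$-dimensional measure. Edelen, Naber and Valtorta proved that it is rectifiable and Ahlfors regular as soon as its approximating planes are uniformly positive for an almost calibration.

We give a short and self-contained proof of their theorem. The approximating manifolds are defined by one explicit equation in the mollified squared distance to the set. Stokes' theorem bounds their volume, and rectifiability follows from Lebesgue's differentiation theorem. Neither Reifenberg's construction nor the theory of integral currents is used.
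\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed subset of the open ball $B_2=B_2(0)\subseteq\R^n$, and let $1\le k\le n$. The flatness of $S$ in a ball $B_r(x)\subseteq B_2$ centered on $S$ is measured by
\begin{equation}
\theta(x,r)=r^{-1}\inf_{L} d_H\big(S\cap B_r(x),L\cap B_r(x)\big),
\end{equation}
where $L$ ranges over affine $k$-planes and $d_H$ denotes Hausdorff distance. Reifenberg \cite{Rei60} showed that uniform smallness of $\theta$ makes $S$ locally a bi-H\"older image of a disk.

Snowflake curves show that such a set can be unrectifiable and of infinite measure. The usual remedy is to require that the flatness be square summable over scales. Toro \cite{Tor95} obtained bi-Lipschitz parametrizations in this way. Measure bounds and rectifiability under related conditions on Jones' one-sided $\beta$-numbers are proved in \cite{DT12,AT15,NV17,ENV25}.

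Edelen, Naber and Valtorta \cite{ENV24} found that summability can be traded for a restriction on the directions of the approximating planes. Their condition uses the following notion.

\begin{definition}[$\epsilon$-Calibration]
A $k$-form $\Omega$ on $B_2$ is an $\epsilon$-calibration if
\begin{enumerate}
\item there is a constant $k$-form $\Omega_0$ with $|\Omega-\Omega_0|\le\epsilon$ on $B_2$;
\item at each point of $B_2$, every oriented $k$-plane $L$ satisfies $\Omega[L]\le 1+\epsilon$.
\end{enumerate}
\end{definition}

\begin{remark}
Here $\Omega[L]$ is the value of $\Omega$ on the unit $k$-vector $\vec L$ that orients $L$. No regularity of $\Omega$ will be needed, and in \eqref{e:hyp} below $\Omega$ may be evaluated at any one point of $B_2$.
\end{remark}

The purpose of this note is to give an elementary proof of their theorem, which we state with explicit constants.

\begin{theorem}[Rectifiable Reifenberg for Almost Calibrations, \cite{ENV24}]\label{t:main}
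There are constants $c(n),C(n)>0$ with the following property. Let $0<2\epsilon<\alpha<1$, and let
\[
a=\frac{\alpha-\epsilon}{1+2\epsilon},\qquad 0<\delta\le c(n)\,a .
\]
Let $\Omega$ be an $\epsilon$-calibration and let $S\ni 0$ be relatively closed in $B_2$. Suppose that each ball $B_r(x)\subseteq B_2$ with $x\in S$ admits an oriented affine $k$-plane $L_{x,r}$ with
\begin{equation}\label{e:hyp}
d_H\big(S\cap B_r(x),L_{x,r}\cap B_r(x)\big)<\delta r,\qquad \Omega[L_{x,r}]>\alpha .
\end{equation}
Then $S\cap B_1$ is $k$-rectifiable. Moreover, whenever $x\in S$ and $B_{2r}(x)\subseteq B_2$,
\begin{equation}\label{e:main}
1-C(n)\delta\ \le\ \frac{\cH^k(S\cap B_r(x))}{\omega_kr^k}\ \le\ \frac1a\Big(1+C(n)\frac{\delta}{a}\Big).
\end{equation}
\end{theorem}

\begin{remark}
This contains the full statement of \cite{ENV24}. Since $a>\epsilon/2$, one can take $\delta(n,\epsilon)=\epsilon\min\{c(n)/2,1/C(n)\}$. The upper bound is then at most $A=(a+\epsilon)/a^2$, which tends to $1$ as $\alpha\to1$ and $\epsilon\to0$.
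\end{remark}

\begin{remark}
The proof in \cite{ENV24} starts from a version of Reifenberg's approximating manifolds, quoted with a sketch from \cite{Nab18}. These must equal a plane outside a ball and must reproduce $S$ where it is already smooth. Bounds in smaller balls come from applying the construction again to the approximations themselves. Rectifiability comes from the Federer--Fleming compactness theorem, together with the constancy theorem. Bertolini, Preti and Valtorta \cite{BPV25} carry out such a construction in detail, using coverings, tilting estimates and a smooth selection of planes. They extend the upper bound and rectifiability to sets with holes, which we do not treat.
\end{remark}

Our argument has three steps. First, we mollify $\dist(\cdot,S)^2$ at scale $t$ and let $S_t$ be the ridge of the resulting function. Comparing $\dist(\cdot,S)$ with the distance to a single plane shows that $S_t$ is locally a flat graph which moves with speed $O(\delta)$. There is nothing to glue or iterate, and no two planes have to be compared. Second, we integrate $\Omega_0$ over $S_t$ against a cutoff that expands slightly faster than $S_t$ moves. This integral is monotone in $t$, which bounds the volume of $S_t$ in all balls at once. Third, we show that $\vec L_{x,2r}$ is, up to a positive factor and a small error, an average over $B_r(x)$ of one fixed bounded function. At a Lebesgue point of that function the planes stay near one direction as $r\to0$, and this gives rectifiability.

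The idea of applying Stokes' theorem to $\Omega_0$ along a family of approximations is that of \cite{ENV24}. The ridge equation comes from manifold learning \cite{OE11,MN17}. In particular, Fefferman, Mitter and Narayanan \cite{FMN16} apply it to approximate squared distance functions, and Lemma \ref{l:graph} is a version of their argument with the scale as a parameter. The construction in \cite{Nab18}, by averaging planes, is a close relative. The moving cutoff is the familiar device for proving finite speed of propagation. Lebesgue points of an orienting field are used in a similar spirit in De Giorgi's structure theorem \cite[Chapter 3]{AFP00} and in White's proof of the compactness theorem \cite{Whi89}. Once the volume bounds are known, rectifiability could also be drawn from the much deeper results of \cite{DT12}. We use none of these results.

\subsection{Examples and Applications}

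If a constant form $\Omega_0$ has comass one, then every form within $\epsilon$ of it is an $\epsilon$-calibration. This applies to the normalized powers $\omega^p/p!$ of the K\"ahler form, to the coassociative form on $\R^7$, to the Cayley form on $\R^8$, and to $\operatorname{Re}(dz^1\wedge\dots\wedge dz^m)$ on $\mathbb C^m$; see \cite{HL82}. These are the local models for the almost complex, $G_2$, $\mathrm{Spin}(7)$ and special Lagrangian corollaries of \cite{ENV24}, which follow from Theorem \ref{t:main} as they do there.

\section{Proof of Theorem \ref{t:main}}

Throughout, $C$ denotes constants depending only on $n$, and $\delta/a$ is small in terms of $n$. As $a<1$, so is $\delta$. Forms and multivectors carry the Euclidean norm, and $d_S=\dist(\cdot,S)$.

The constant form $\sigma=\Omega_0/(1+2\epsilon)$ satisfies
\begin{equation}\label{e:pos}
|\sigma[L]|\le1\ \text{ for all oriented $k$-planes }L,\qquad \sigma[L_{x,r}]>a .
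\end{equation}
In particular $|\sigma|\le C$. After translating $L_{x,r}$ by less than $\delta r$ and replacing $\delta$ by $3\delta$, we may assume that $x\in L_{x,r}$ and
\begin{equation}\label{e:flat}
\dist(\cdot,L_{x,r})\le\delta r\ \text{ on }S\cap B_r(x),\qquad d_S\le\delta r\ \text{ on }L_{x,r}\cap B_r(x).
\end{equation}
Only \eqref{e:pos} and \eqref{e:flat} will be used. Both survive the rescaling of a ball $B_{2r}(x)$ to $B_2$, so it suffices to prove \eqref{e:main} for the ball $B_1$, together with rectifiability.

When a ball $B_{2r}(x)\subseteq B_2$ with $x\in S$ is under discussion, $(u,w)\in\R^k\times\R^{n-k}$ are orthonormal coordinates centered at $x$ in which $L_{x,2r}=\{w=0\}$, oriented by $du=du^1\wedge\dots\wedge du^k$.

\subsection{The Family of Approximations \texorpdfstring{$S_t$}{St}}

Fix a radial mollifier $\varphi\in C_c^\infty(B_1)$, put $\varphi_t=t^{-n}\varphi(\cdot/t)$, and let
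\[
\rho_t=\tfrac12\,\varphi_t*d_S^2 .
\]
Let $P_t(y)$ be the orthogonal projection onto the span of the eigenvectors of $\nabla^2\rho_t(y)$ with eigenvalue greater than $1/2$. We define
\begin{equation}\label{e:def}
S_t=\big\{y\in\R^n:\ d_S(y)<t,\ \ P_t(y)\nabla\rho_t(y)=0\big\}.
\end{equation}
By \eqref{e:flat}, if $x\in S$ and $B_{2r}(x)\subseteq B_2$, then
\begin{equation}\label{e:slab}
|w|<t+2\delta r\quad\text{on } S_t\cap B_{3r/2}(x),\qquad 0<t<r/15 .
\end{equation}

\begin{lemma}[The Approximations are Graphs]\label{l:graph}
Let $x\in S$, $B_{2r}(x)\subseteq B_2$ and $I=(r/200,r/15)$. There is a smooth map $g:\{|u|<3r/2\}\times I\to\R^{n-k}$ with
\[
r^{-1}|g|+|\nabla_ug|+|\partial_tg|\le C\delta
\]
such that, for each $t\in I$, the set $S_t$ coincides in $B_{3r/2}(x)$ with the graph $\{w=g(u,t)\}$.
\end{lemma}

\begin{proof}
The definition \eqref{e:def} commutes with similarities, so we take $x=0$ and $r=1$. Let $Z=\{|u|<3/2,\ |w|\le1/10\}$. By \eqref{e:slab}, $S_t\cap B_{3/2}\subseteq Z$ for $t\in I$.

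Let $z=(u,w)$ lie within $1/15$ of $Z$. The second half of \eqref{e:flat} gives $d_S(z)\le|w|+2\delta<1/5$. Since $B_{1/5}(z)\subseteq B_2$, the first half gives $d_S(z)\ge|w|-2\delta$. Hence $h=\frac12(d_S^2-|w|^2)$ satisfies $|h(z)|\le\delta$. As $\varphi$ is radial,
\[
\rho_t=\tfrac12|w|^2+\mathrm{const}\cdot t^2+\varphi_t*h .
\]
Write $P(u,w)=(0,w)$. Putting all derivatives of the last term on the kernel, we find
\[
\|\nabla\rho_t-(0,w)\|_{C^1(Z\times I)}+\|\nabla^2\rho_t-P\|_{C^1(Z\times I)}\le C\delta ,
\]
where the norms include the derivative in $t$. For symmetric matrices $H$ near $P$, the projection onto the eigenvalues above $1/2$ is $\frac1{2\pi i}\oint_{|\lambda-1|=1/2}(\lambda-H)^{-1}d\lambda$. This is a smooth function of $H$ which equals $P$ at $H=P$. Therefore $P_t$ is smooth on $Z\times I$, and $\|P_t-P\|_{C^1(Z\times I)}\le C\delta$.

In particular $P$ is injective on the range of $P_t$. So on $Z\times I$ the equation $P_t\nabla\rho_t=0$ is equivalent to $PP_t\nabla\rho_t=0$, and by the estimates above the latter has the form
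\[
w=e(u,w,t),\qquad \|e\|_{C^1(Z\times I)}\le C\delta .
\]
For fixed $(u,t)$ the right side is a contraction of $\{|w|\le1/10\}$, so there is exactly one solution $w=g(u,t)$, and $|g|\le C\delta$. The implicit function theorem shows that $g$ is smooth, with first derivatives at most $C\delta$. Finally, $d_S\le|g|+2\delta<t$ on the graph, so the graph lies in $S_t$.
\end{proof}

The lemma describes the family near every point $(y,t)\in B_{3/2}\times(0,1/90)$. If $d_S(y)>t$, the family is empty near $(y,t)$. Otherwise we choose $x\in S\cap B_{2t}(y)$ and $r=20t$, and note that $B_{2r}(x)\subseteq B_{42t}(y)\subseteq B_2$. Thus, for $0<t<1/90$, the sets $S_t\cap B_{3/2}$ form a smooth family of relatively closed $k$-dimensional submanifolds of $B_{3/2}$, whose normal velocity $V$ satisfies $|V|\le C\delta$.

Orient each graph in Lemma \ref{l:graph} by $du$, and let $\tau_t$ be its unit tangent $k$-vector. Then, by \eqref{e:pos},
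\begin{equation}\label{e:tau}
|\tau_t-\vec L_{x,2r}|\le C\delta,\qquad 1\ge\sigma[\tau_t]\ge a-C\delta\ge a/2 .
\end{equation}
As $\sigma$ is positive on all of these orientations, they agree on overlaps. So $S_t\cap B_{3/2}$ is oriented, and the bounds on $\sigma[\tau_t]$ hold at each of its points.

\subsection{Basic Volume Bounds on \texorpdfstring{$S_t$}{St}}

Let $\xi$ be a constant $k$-form, and let $\phi(y,t)$ be smooth and vanish for $y$ outside a compact subset of $B_{3/2}$. With $d$ and $\nabla$ acting on $y$, the transport formula reads
\begin{equation}\label{e:transport}
\frac{d}{dt}\int_{S_t}\phi\,\xi=\int_{S_t}\partial_t\phi\;\xi+\int_{S_t}\iota_V(d\phi\wedge\xi).
\end{equation}
To verify it, we may assume by linearity that $\phi$ is supported where the family is parametrized by $F_t(u)=(u,g(u,t))$. By Cartan's formula,
\[
\partial_tF_t^*(\phi\,\xi)=F_t^*\big(\partial_t\phi\;\xi+\iota_{\partial_tF}(d\phi\wedge\xi)\big)+d\,F_t^*\big(\phi\,\iota_{\partial_tF}\xi\big).
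\]
The exact term integrates to zero, and the tangential part of $\partial_tF$ contributes nothing to the other term. This proves \eqref{e:transport}. Note that its last integrand is bounded by $C\delta|\xi||\nabla\phi|$.

The next two lemmas use \eqref{e:transport} to compare $S_t$ with the graph $S_{r/100}$. They concern balls $B_r(x)\subseteq B_1$, for which $B_{3r/2}(x)\subseteq B_{3/2}$ and $B_{2r}(x)\subseteq B_2$.

\begin{lemma}[Upper Bound]\label{l:upper}
If $x\in S$, $B_r(x)\subseteq B_1$ and $0<t\le r/100$, then
\[
\cH^k(S_t\cap B_r(x))\le\frac1a\Big(1+C\frac\delta a\Big)\omega_kr^k .
\]
\end{lemma}

\begin{proof}
Let $\kappa=C_1\delta/a\le1/10$, where $C_1=C_1(n)$ is chosen below. Take a smooth nonincreasing $f$ equal to $1$ on $(-\infty,r]$ and to $0$ on $[(1+\kappa)r,\infty)$, and put
\[
\phi(y,t)=f\big(|y-x|-\kappa t\big).
\]
For $0<t\le r/100$, this function equals $1$ on $B_r(x)$, is supported in $B_{(1+2\kappa)r}(x)$, and satisfies $\partial_t\phi=\kappa|\nabla\phi|$. By \eqref{e:transport} and \eqref{e:tau},
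\[
\frac d{dt}\int_{S_t}\phi\,\sigma\ \ge\ \Big(\frac{\kappa a}2-C\delta\Big)\int_{S_t}|\nabla\phi|\,d\cH^k\ \ge\ 0
\]
once $C_1$ is large enough. Using \eqref{e:tau} again, and Lemma \ref{l:graph} at time $r/100$, we get
\[
(a-C\delta)\,\cH^k(S_t\cap B_r(x))\le\int_{S_t}\phi\,\sigma\le\int_{S_{r/100}}\phi\,\sigma\le(1+C\delta)(1+2\kappa)^k\omega_kr^k .\qedhere
\]
\end{proof}

\begin{lemma}[Projections Have No Holes]\label{l:onto}
If $x\in S$, $B_r(x)\subseteq B_1$ and $0<t\le r/100$, then for every $u_0\in\R^k$ with $|u_0|<r$ there is a point $(u_0,w)\in S_t$ with $|w|<t+2\delta r$.
\end{lemma}

\begin{proof}
Let $\psi(u)$ be smooth, with compact support in $\{|u|<r\}$ and integral one. Let $\chi(w)$ be a cutoff equal to $1$ for $|w|\le r/20$ and to $0$ for $|w|\ge r/10$. Then $\phi=\psi\chi$ is supported in $B_{3r/2}(x)$, and $d\phi\wedge du=\psi\,d\chi\wedge du$ vanishes at all points of $S_t$ by \eqref{e:slab}. So \eqref{e:transport} and Lemma \ref{l:graph} give
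\[
\int_{S_t}\phi\,du=\int_{S_{r/100}}\phi\,du=\int_{\R^k}\psi=1 .
\]
Hence $S_t$ meets the support of $\phi$. Now shrink the support of $\psi$ to $u_0$ and use that $S_t$ is closed in $B_{3/2}$. The bound on $|w|$ is \eqref{e:slab}.
\end{proof}

\subsection{Rectifiability and Volume Control of \texorpdfstring{$S$}{S}}

Besides weak compactness and the Radon--Nikodym theorem, we need two textbook facts about a finite Radon measure $\mu$ on $B_1$ \cite[Theorem 2.56 and Corollary 2.23]{AFP00}.
\begin{enumerate}
\item[(a)] If $\limsup_{r\to0}\mu(B_r(x))/(\omega_kr^k)\ge\lambda>0$ at each point $x$ of a Borel set $E$, then $\mu(E)\ge\lambda\cH^k(E)$.
\item[(b)] If $\tau\in L^1(\mu)$, then $\mu$-almost every $x$ is a Lebesgue point of $\tau$, meaning that $\int_{B_r(x)}|\tau-\tau(x)|\,d\mu=o\big(\mu(B_r(x))\big)$ as $r\to0$.
\end{enumerate}

Let $\mu_t$ be the restriction of $\cH^k$ to $S_t\cap B_1$. Lemma \ref{l:upper} bounds the masses of these measures, so along some sequence $t_j\to0$ both $\mu_{t_j}$ and $\tau_{t_j}\mu_{t_j}$ converge weakly in $B_1$. The total variation of the second limit is at most the first limit. Thus
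\[
\mu_{t_j}\rightharpoonup\mu,\qquad \tau_{t_j}\mu_{t_j}\rightharpoonup\tau\mu
\]
for some Borel map $\tau:B_1\to\Lambda_k\R^n$ with $|\tau|\le1$.

\subsubsection*{The volume bounds}
Let $x\in S$ and $B_r(x)\subseteq B_1$. Consider the compact set
\[
K=\{|u|\le(1-4\delta)r,\ |w|\le3\delta r\}\subseteq B_r(x).
\]
For $t\le\delta r$, Lemma \ref{l:onto} shows that $S_t\cap K$ projects onto the disk $\{|u|\le(1-4\delta)r\}$. So does $S\cap K$, as we see by letting $t\to0$, because $d_S<t$ on $S_t$ and $S\cap K$ is compact. Projections do not increase $\cH^k$, so $\cH^k(S\cap K)$ and $\mu_t(K)$ are both at least $(1-4\delta)^k\omega_kr^k$. The first of these estimates is the lower bound in \eqref{e:main}.

Under weak convergence, mass is upper semicontinuous on compact sets and lower semicontinuous on open sets. The second estimate and Lemma \ref{l:upper} therefore give
\begin{equation}\label{e:mu}
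(1-4\delta)^k\le\frac{\mu(B_r(x))}{\omega_kr^k}\le\frac1a\Big(1+C\frac\delta a\Big).
\end{equation}
By (a) and the left inequality,
\begin{equation}\label{e:ac}
\cH^k(E)\le(1-4\delta)^{-k}\mu(E)\qquad\text{for every Borel set }E\subseteq S\cap B_1 .
\end{equation}
Taking $E=S\cap B_1$ and using the right inequality proves the upper bound in \eqref{e:main}.

\subsubsection*{Rectifiability}
By (b) and \eqref{e:ac}, $\cH^k$-almost every $x\in S\cap B_1$ is a Lebesgue point of $\tau$. Fix such a point. For $r<1-|x|$ choose $\phi\in C_c^\infty(B_r(x))$ with $0\le\phi\le1$, $\phi=1$ on $B_{r/2}(x)$ and $|\nabla\phi|\le4/r$. Applying \eqref{e:transport} to all constant forms $\xi$, and then Lemma \ref{l:upper}, we obtain
\[
\Big|\frac d{dt}\int\phi\,\tau_t\,d\mu_t\Big|\le\frac{C\delta}r\,\mu_t(B_r(x))\le C\frac\delta a\,r^{k-1},\qquad 0<t\le r/100 .
\]
Integrate from $t_j$ to $r/100$ and let $j\to\infty$. At time $r/100$ we have a graph on which \eqref{e:tau} holds, so
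\begin{equation}\label{e:average}
\Big|\int\phi\,\tau\,d\mu-m\,\vec L_{x,2r}\Big|\le C\frac\delta a\,r^k,\qquad\text{where } m=\int\phi\,d\mu_{r/100}\ge\frac{r^k}C .
\end{equation}
On the other hand, $\int\phi\,\tau\,d\mu=\tau(x)\int\phi\,d\mu+o(r^k)$ by (b) and \eqref{e:mu}. Dividing by $m$, we see that for all small $r$ the unit vector $\vec L_{x,2r}$ lies within $C\delta/a<1$ of a nonnegative multiple of $\tau(x)$. Hence $\tau(x)\neq0$, and $\vec L_{x,2r}$ lies within $2C\delta/a$ of $\tau(x)/|\tau(x)|$. In particular there is $r_x>0$ such that
\[
|\vec L_{x,2r}-\vec L_{x,2r_x}|\le1/8\qquad\text{for all }r\le r_x .
\]

Fix a finite family $\mathcal W$ of oriented $k$-dimensional linear subspaces whose unit $k$-vectors are $1/8$-dense among those of all oriented $k$-planes. Choose $W\in\mathcal W$ with $|\vec W-\vec L_{x,2r_x}|\le1/8$. If $y\in S$ and $0<r=|y-x|<r_x$, then \eqref{e:flat} gives $|(y-x)\wedge\vec L_{x,2r}|=\dist(y,L_{x,2r})\le2\delta r$, and so
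\[
\dist(y-x,W)=|(y-x)\wedge\vec W|\le2\delta r+r/4\le|y-x|/2 .
\]
Thus $\cH^k$-almost all of $S\cap B_1$ is covered by the countably many sets
\[
E_{W,i}=\big\{x\in S\cap B_1:\ \dist(y-x,W)\le|y-x|/2\ \text{ for all }y\in S\cap B_{1/i}(x)\big\},
\]
where $W\in\mathcal W$ and $i\in\mathbb N$. On a subset of $E_{W,i}$ of diameter less than $1/i$, the orthogonal projection to $W$ is injective and has a $2$-Lipschitz inverse. Each $E_{W,i}$ is therefore a finite union of Lipschitz images of subsets of $\R^k$. So $S\cap B_1$ is $k$-rectifiable, and Theorem \ref{t:main} is proved. \qed

\begin{thebibliography}{ENV25}

\bibitem[AFP00]{AFP00}
L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[AT15]{AT15}
J.~Azzam and X.~Tolsa, Characterization of $n$-rectifiability in terms of Jones' square function: Part II, \emph{Geom. Funct. Anal.} \textbf{25} (2015), 1371--1412.

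\bibitem[BPV25]{BPV25}
S.~Bertolini, A.~Preti and D.~Valtorta, Calibrated Reifenberg with holes, arXiv:2509.07731 (2025).

\bibitem[DT12]{DT12}
G.~David and T.~Toro, Reifenberg parameterizations for sets with holes, \emph{Mem. Amer. Math. Soc.} \textbf{215} (2012), no.~1012.

\bibitem[ENV24]{ENV24}
N.~Edelen, A.~Naber and D.~Valtorta, Rectifiable Reifenberg and uniform positivity under almost calibrations, arXiv:2405.03593 (2024).

\bibitem[ENV25]{ENV25}
N.~Edelen, A.~Naber and D.~Valtorta, Quantitative Reifenberg theorem for measures, \emph{Math. Z.} \textbf{310} (2025), Paper No.~45.

\bibitem[FMN16]{FMN16}
C.~Fefferman, S.~Mitter and H.~Narayanan, Testing the manifold hypothesis, \emph{J. Amer. Math. Soc.} \textbf{29} (2016), 983--1049.

\bibitem[HL82]{HL82}
R.~Harvey and H.~B.~Lawson, Calibrated geometries, \emph{Acta Math.} \textbf{148} (1982), 47--157.

\bibitem[MN17]{MN17}
K.~Mohammed and H.~Narayanan, Manifold learning using kernel density estimation and local principal components analysis, arXiv:1709.03615 (2017).

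\bibitem[Nab18]{Nab18}
A.~Naber, Lecture notes on rectifiable Reifenberg for measures, arXiv:1812.07564 (2018).

\bibitem[NV17]{NV17}
A.~Naber and D.~Valtorta, Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps, \emph{Ann. of Math.} \textbf{185} (2017), 131--227.

\bibitem[OE11]{OE11}
U.~Ozertem and D.~Erdogmus, Locally defined principal curves and surfaces, \emph{J. Mach. Learn. Res.} \textbf{12} (2011), 1249--1286.

\bibitem[Rei60]{Rei60}
E.~R.~Reifenberg, Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type, \emph{Acta Math.} \textbf{104} (1960), 1--92.

\bibitem[Tor95]{Tor95}
T.~Toro, Geometric conditions and existence of bi-Lipschitz parameterizations, \emph{Duke Math. J.} \textbf{77} (1995), 193--227.

\bibitem[Whi89]{Whi89}
B.~White, A new proof of the compactness theorem for integral currents, \emph{Comment. Math. Helv.} \textbf{64} (1989), 207--220.

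\end{thebibliography}

\end{document}
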